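\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\rest}{\restriction}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{TRANSFERRING SATURATION, SINGULAR CARDINALS, AND SIMPLICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Say that \underline{saturation transfers at $\mu$ in $T$} when, in the models
of some expansion of $T$ of the same size, $\mu$-saturation of the reduct
forces its $\mu^+$-saturation. We prove in ZFC that this fails whenever $T$ is
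simple and unstable, $\mu>|T|$ is singular and $\cf(\mu)\geq\kappa(T)$. It
fails even for expansions of arbitrary size and their $\cf(\mu)$-saturated
models. Earlier results needed additional set theory, such as $\square_\mu$ and
$2^\mu=\mu^+$, even when there was no expansion. It follows that in a countable
simple unstable theory saturation transfers at a singular $\mu$ exactly when
$\cf(\mu)=\aleph_0$ and the theory is not supersimple, and that an arbitrary
countable theory is supersimple exactly when saturation does not transfer at
$\beth_\omega$.
\end{abstract}

\section{Introduction}

A well chosen expansion of a theory can force reducts to be more saturated than
they were asked to be. Baldwin, Grossberg and Shelah \cite{BGS} used the extent
of this effect to arrange the stable theories in a hierarchy. That hierarchy
ends at stability for a good reason: if $T$ is unstable and $\mu>|T|$ is
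regular, every expansion of $T$ of size $|T|$ has a $\mu$-saturated model whose
reduct is not $\mu^+$-saturated (see \cite[\S 2]{KRS}). To distinguish among
unstable theories one therefore turns to singular cardinals, and places the
main hypothesis on the reduct.

\begin{definition}\label{transfer}
\underline{Saturation $\theta$-transfers at $\mu$ in $T$} if there is an
expansion $T_1$ of $T$, with $|T_1|=|T|$, having the following property:
whenever $M\models T_1$ is $\theta$-saturated and $M\rest L(T)$ is
$\mu$-saturated, $M\rest L(T)$ is $\mu^+$-saturated. If no saturation is
required of $M$ itself, we say that \underline{saturation transfers at $\mu$}.
\end{definition}

The failure of transfer at $\mu$ is also called \emph{PC-exact saturation} at
$\mu$. It was introduced by Malliaris and Shelah \cite{MS}, who connected it
with SOP$_2$ and the interpretability order, and asked whether the random graph
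has it at a singular cardinal \cite[Question 9.31]{MS}. The problem is already
substantial with no expansion present. Kaplan, Shelah and Simon \cite{KSS}
showed that a simple theory has a $\mu$-saturated model which is not
$\mu^+$-saturated, provided $\mu$ is singular, $\cf(\mu)>|T|$, $2^\mu=\mu^+$
and $\square_\mu$ holds. Kaplan, Ramsey and Shelah extended this, under
set-theoretic hypotheses of the same kind, to a wider class of theories
\cite{KRS0} and, for simple unstable theories, to pseudo-elementary classes
\cite{KRS}.

These constructions build a model of size $\mu^+$ from approximations of size
$\mu$, and use the square sequence to pass limit stages. Relative to large
cardinals, the continuum hypothesis can fail at every cardinal \cite{FW}, and
then they apply to no $\mu$ at all. So it was conceivable that transfer in
simple theories depends on the universe of sets. We show that it does not.
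Theorem~\ref{main} gives the failure of transfer in ZFC, at every singular
$\mu>|T|$ of cofinality at least $\kappa(T)$ and for expansions of any size.
With it we determine completely the singular cardinals at which a countable
simple unstable theory transfers saturation (Theorem~\ref{spectrum}) and
characterize supersimplicity (Theorem~\ref{super}). For the random graph we
also find the exact threshold in $\theta$ (Theorem~\ref{rg}). We do not settle
the case of theories which are neither simple nor SOP$_2$ when $\cf(\mu)$ is
uncountable.

Throughout, $T$ is a complete theory with infinite models, in a language $L$.
An expansion of $T$ is a consistent theory $T_1\supseteq T$ in a language
$L_1\supseteq L$. Letters such as $a$ and $x$ may denote finite tuples, and
types may be partial. Forking, and the notation $A\ind_C B$ for nonforking,
\emph{always refer to $L$}. Elementary maps and automorphisms \emph{always
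refer to $L_1$}. For simple $T$, $\kappa(T)$ is the least infinite cardinal
such that each complete type in finitely many variables does not fork over some
subset of its domain of smaller size. Thus $\kappa(T)\leq|T|^+$, and $T$ is
supersimple just when $\kappa(T)=\aleph_0$. A simple theory does not have the
strict order property, so if it is unstable it has the independence property
\cite[II.4.7]{Sh}.

Our construction rests on two standard results. A sequence
$\langle D_n\rangle$ of sets is \emph{independent over $C$} if
$D_n\ind_C\bigcup_{m<n}D_m$ for each $n$.

\begin{fact}[\cite{Ki,KP}]\label{forking}
Let $T$ be simple.
\begin{enumerate}
\item Nonforking is symmetric and transitive, and satisfies monotonicity,
extension and finite character. For all $A,B$ there is $C\subseteq B$ with
$|C|\leq|A|+|T|$ and $A\ind_C B$. If $\tp(A/B\cup C)$ is finitely satisfiable
in $C$, then $A\ind_C B$.
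\item Let $C\models T$, and let $\langle D_n\rangle$ be a finite or countable
sequence of supersets of $C$ which is independent over $C$. Suppose $q_n$ is a
type over $D_n$ which does not fork over $C$, and all the $q_n$ contain the
same complete type over $C$. Then $\bigcup_n q_n$ is consistent and does not
fork over $C$.
\end{enumerate}
\end{fact}

Part (2) follows from the independence theorem by induction and compactness.
The other tool is the product form of Ramsey's theorem.

\begin{fact}[{\cite[\S 5.1]{GRS}}]\label{ramsey}
Let $w$ be a finite set and $m<\omega$. Suppose we are given finitely many
$2$-colourings, each defined on a set of the form $\prod_{u\in w}[\Q]^{k_u}$
with the $k_u$ finite. Then there are $H_u\in[\Q]^m$, for $u\in w$, such that
each colouring is constant on the corresponding set
$\prod_{u\in w}[H_u]^{k_u}$.
\end{fact}

\section{The hierarchy at singular cardinals}

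We now locate the simple theories with respect to
Definition~\ref{transfer}. The stable level is already understood in ZFC.

\begin{fact}[{\cite[\S 3]{KRS}}]\label{stable}
Let $T$ be countable and stable and let $\mu\geq2^{\aleph_0}$. Saturation
transfers at $\mu$ in $T$ if and only if $T$ is not stable in $\mu$.
\end{fact}

At the next level cardinal arithmetic plays no role.

\begin{theorem}\label{spectrum}
Let $T$ be countable, simple and unstable, and let $\mu$ be singular. The
following are equivalent.
\begin{enumerate}
\item $\cf(\mu)=\aleph_0$ and $T$ is not supersimple.
\item Saturation transfers at $\mu$ in $T$.
\item There is an expansion $T_1$ of $T$, of any cardinality, such that every
$\cf(\mu)$-saturated model of $T_1$ with a $\mu$-saturated reduct has a
$\mu^+$-saturated reduct.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3), and Lemma~\ref{omega} will show that (1) implies (2).
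Since $\kappa(T)\leq\aleph_1$, the implication from (3) to (1) is a special
case of our main result, in which $T$ need not be countable.

\begin{theorem}\label{main}
Let $T$ be simple and let $\varphi(x,y)\in L$ have the independence property.
Let $\mu>|T|$ be singular, of cofinality $\kappa$. Every expansion $T_1$ of
$T$, of any cardinality, has a $\kappa$-saturated model $M$ such that:
\begin{enumerate}
\item if $p$ is an $L$-type over fewer than $\mu$ elements of $M$, and $p$ does
not fork over some subset of $M$ of size less than $\kappa$, then $M$
realizes $p$;
\item $M$ omits a $\varphi$-type over $\mu$ of its elements.
\end{enumerate}
In particular, if $\kappa\geq\kappa(T)$ then $M\rest L$ is $\mu$-saturated and
not $\mu^+$-saturated.
\end{theorem}

The proof occupies Lemmas~\ref{basic}--\ref{step}. The type in (2) says that
$x$ distinguishes $a_u$ from $b_u$, for each of $\mu$ pairs $(a_u,b_u)$.
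Whenever we put an element into $M$, we name a set of pairs which it is allowed
to distinguish. We certify this promise by the existence of a system of
overlapping copies of everything built so far. The existence of such a system
is a condition of finite character. Hence limit stages take care of themselves,
and the approximations may have any size.

Fix $T,\varphi,\mu,\kappa$ and $T_1$. We may assume that $T_1$ is complete and
has Skolem functions, and we work in a monster model $\C$ of $T_1$. Choose an
increasing sequence of cardinals $\langle\mu_i:i<\kappa\rangle$ with supremum
$\mu$ and $\mu_0\geq|T|+\kappa$. Let $I$ be a well-ordered set consisting of
consecutive blocks $I_i$, $i<\kappa$, with $|I_i|=\mu_i^+$. Write
$I_{<i}=\bigcup_{j<i}I_j$.

By Ramsey's theorem and compactness there is an $L_1$-indiscernible sequence
$\langle e_{u,q}:(u,q)\in I\times\Q\rangle$, ordered lexicographically, such
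that every assignment of truth values to the formulas $\varphi(x,e_{u,q})$ is
consistent. Put $a_u=e_{u,0}$ and $b_u=e_{u,1}$. We shall omit
\[
p^*(x)=\{\varphi(x,a_u),\ \neg\varphi(x,b_u):u\in I\}.
\]

Call $S\subseteq I$ a \emph{support of level $i$} if $I_{<i}\subseteq S$ and
$|S\cap I_j|\leq\mu_j$ for all $j\geq i$. A support has exactly one level and
is a proper subset of $I$. A finite union of supports is a support.

Let $\Omega$ be the set of functions $\eta$ from $I$ to
$\{(q,r)\in\Q^2:q<r\}$ such that $\eta(u)=(0,1)$ for all but finitely many $u$.
Let $\oo\in\Omega$ be the constant function. For $w\subseteq I$, let $\eta^w$
agree with $\eta$ on $w$ and with $\oo$ elsewhere, and let
$\Omega_w=\{\eta^w:\eta\in\Omega\}$. Let $G$ be the restricted direct product
of copies $G_u$, $u\in I$, of $\Aut(\Q,<)$. It acts coordinatewise on $\Omega$,
and the action is transitive.

\begin{definition}
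A \underline{supported set} is a pair $(A,s)$ such that $A\subseteq\C$ contains
all the $a_u$ and $b_u$, the function $s$ assigns a support to each element of
$A$, and for $u\in I_i$ the entries of $a_u$ and $b_u$ have level at most $i$.
Here the level of an element is the level of its support.

For $w\subseteq I$, a \underline{$w$-array} for $(A,s)$ is a family of
elementary maps $\pi_\eta:A\to\C$, $\eta\in\Omega_w$, such that for all
$\eta,\nu\in\Omega_w$:
\begin{enumerate}
\item[(A1)] $\pi_\eta(c)=\pi_\nu(c)$ whenever $\eta$ and $\nu$ agree on $s(c)$;
\item[(A2)] $\pi_\eta(b_u)=\pi_\nu(a_u)$ whenever $\eta$ and $\nu$ agree outside
$\{u\}$ and the second entry of $\eta(u)$ is the first entry of $\nu(u)$.
\end{enumerate}
We call $(A,s)$ \underline{movable} if it has an $I$-array.
\end{definition}

For a tuple $c$ we let $s(c)$ be the union of the supports of its entries. We
say that $(A',s')$ \emph{extends} $(A,s)$ if $A\subseteq A'$ and
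$s\subseteq s'$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item There is a movable set.
\item The union of an increasing chain of movable sets is movable.
\item Every movable $(A,s)$ has a movable extension whose underlying set is the
Skolem hull of $A$.
\item If $(A,s)$ is movable, $c$ is a tuple from $A$ and $u\notin s(c)$, then
$a_u$ and $b_u$ have the same $L_1$-type over $c$. So no tuple from $A$
realizes $p^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ consist of the entries of the $a_u$ and $b_u$. For $c\in A$ take
the least $u$ such that $c$ occurs in $a_ub_u$, say $u\in I_i$, and put
$s(c)=I_{<i}\cup\{u\}$. Let $\pi_\eta$ send $a_u$ to $e_{u,q}$ and $b_u$ to
$e_{u,r}$, where $\eta(u)=(q,r)$. By indiscernibility these maps are well
defined and elementary. They satisfy (A1) and (A2).

(2) The existence of an $I$-array is the consistency of a set of formulas in
variables standing for the elements $\pi_\eta(c)$. Any finite subset of it
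concerns a single member of the chain.

(3) Write each new element as $\tau(c)$, with $\tau$ a term and $c$ a tuple
from $A$, and give it the support $s(c)$. Each $\pi_\eta$ extends uniquely to
an elementary map on the hull, and (A1) persists.

(4) Let $\nu(u)=(1,2)$, and let $\nu$ agree with $\oo$ elsewhere. Then
$\pi_\oo(c\,b_u)=\pi_\nu(c\,a_u)$ by (A1) and (A2). Both maps are elementary.
Finally, such a $u$ exists because $s(c)\neq I$.
\end{proof}

An $I$-array is \emph{symmetric} if $\pi_\oo$ is the identity and, for every
$g\in G$, the rule $\pi_\eta(c)\mapsto\pi_{g\eta}(c)$ defines an elementary
map. The next lemma shows that in adding an element we need not keep track of
its complete $L_1$-type.

\begin{lemma}\label{extract}
Let $(A,s)$ be movable. Then $(A,s)$ has a symmetric $I$-array.

Moreover, let $p(x)$ be a set of $L_1$-formulas over $A$ and let $S$ be a
support. Suppose that for every finite $w\subseteq I$ there is a $w$-array
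$\langle\rho_\eta\rangle$ for $(A,s)$ such that
\[
\bigcup\{\rho_\eta(p):\eta\in\Omega_w,\ \eta^S=\zeta\}
\]
is consistent for each $\zeta\in\Omega_{w\cap S}$. Then $p$ is realized in a
movable extension of $(A,s)$.
\end{lemma}

\begin{proof}
We treat both statements at once; for the first take $p=\emptyset$ and
$S=\emptyset$. We seek maps $\pi_\eta$ and tuples $c_\eta$, $\eta\in\Omega$,
satisfying the following conditions, in which $d_\eta$ denotes the sequence
$\langle\pi_\eta(a):a\in A\rangle$ followed by $c_\eta$.
\begin{enumerate}
\item[(i)] $\langle\pi_\eta\rangle$ is an $I$-array, $c_\eta$ realizes
$\pi_\eta(p)$, and $c_\eta=c_\nu$ whenever $\eta^S=\nu^S$.
\item[(ii)] $\psi(d_{\eta_1},\dots,d_{\eta_m})\leftrightarrow
\psi(d_{g\eta_1},\dots,d_{g\eta_m})$, for all $\psi\in L_1$, all
$\eta_1,\dots,\eta_m\in\Omega$ and all $g\in G$.
\end{enumerate}
These conditions amount to a set of formulas, so consider finitely many of
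them. Choose a finite $w$ such that all the indices mentioned lie in
$\Omega_w$ and all the group elements mentioned lie in
$G_w=\prod_{u\in w}G_u$. Let $F$ be the finite set of rationals occurring in
those indices.

Take $\langle\rho_\eta\rangle$ as in the hypothesis. Choose realizations
$c'_\eta$ of $\rho_\eta(p)$ which depend only on $\eta^S$, and form $d'_\eta$
from $\rho_\eta$ and $c'_\eta$. For any $h\in G_w$, the assignment
$d_\eta=d'_{h\eta}$ satisfies all instances of (i) with indices in $\Omega_w$,
because $h$ preserves the hypotheses of (A1) and (A2) and the relation
$\eta^S=\nu^S$.

Now consider one of our instances of (ii). Let $F_u$ be the set of rationals
occurring in $\eta_1(u),\dots,\eta_m(u)$. For $h\in G_w$, the truth value of
$\psi(d'_{h\eta_1},\dots,d'_{h\eta_m})$ depends only on
$\langle h_u[F_u]:u\in w\rangle$. This defines a $2$-colouring of
$\prod_{u\in w}[\Q]^{|F_u|}$. Apply Fact~\ref{ramsey} to these colourings to
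get sets $H_u$ of size $|F|$, and choose $h\in G_w$ with $h_u[F]=H_u$ for each
$u\in w$. In each instance both $F_u$ and $g_u[F_u]$ are subsets of $F$, so the
two sides have the same truth value under $d_\eta=d'_{h\eta}$.

By compactness (i) and (ii) can be satisfied. After applying an automorphism,
$\pi_\oo$ is the identity. The array is then symmetric by (ii), and $c=c_\oo$
realizes $p$. As $G$ is transitive, (ii) also shows that $\pi_\eta$ extends to
an elementary map sending $c$ to $c_\eta$. Add to $A$ the entries of $c$ which
are not already there, with support $S$. By (i) the result is movable.
\end{proof}

Simplicity enters in the next lemma, which is the heart of the argument. The
copies of a type along a given array may well be inconsistent. We repair this
by changing the array.

\begin{lemma}\label{step}
Let $(A,s)$ be movable. Let $p_0$ be an $L$-type over $A_0\subseteq A$, where
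$|A_0|<\mu$. Suppose $p_0$ does not fork over some $C_0\subseteq A$ with
$|C_0|<\kappa$. Then $p_0$ is realized in a movable extension of $(A,s)$.
\end{lemma}

\begin{proof}
Fix a symmetric $I$-array $\langle\pi_\eta\rangle$. For $i<\kappa$ let $N_i$ be
the Skolem hull of
\[
\{\pi_\eta(c):\eta\in\Omega,\ c\in A\text{ has level at most }i\},
\]
and let $N=\bigcup_{i<\kappa}N_i$, so that $A\subseteq N$. The rule
$g\pi_\eta(c)=\pi_{g\eta}(c)$ extends to an action of $G$ on $N$ by
automorphisms, and $gN_i=N_i$. By (A1), $G_u$ fixes $\pi_\eta(c)$ whenever
$u\notin s(c)$. Hence
\begin{equation}\label{few}
\text{each element of $N_i$ is fixed by $G_u$ for all but at most $\mu_i$ many
$u\in I_i$.}
\end{equation}

As $\kappa$ is regular, there is $i_*<\kappa$ with $C_0\subseteq N_{i_*}$ and
$|A_0|\leq\mu_{i_*}$. We first find $B$ with
$A_0\cup C_0\subseteq B\subseteq N$ and $|B|\leq\mu_{i_*}$ such that, for every
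$i<\kappa$,
\begin{equation}\label{base}
B_i:=B\cap N_i\text{ is an $L$-elementary submodel of }N_i,
\quad\text{and}\quad B\ind_{B_i}N_i .
\end{equation}
Start with $B^0=A_0\cup C_0$. Given $B^n$, use local character to choose, for
each $i$, an $L$-elementary submodel $C^n_i$ of $N_i$, of size at most
$\mu_{i_*}$, which contains $B^n\cap N_i$ and satisfies $B^n\ind_{C^n_i}N_i$.
Put $B^{n+1}=\bigcup_{i<\kappa}C^n_i$, which contains $B^n$, and let
$B=\bigcup_{n<\omega}B^n$. Then $B_i$ is the union of the chain
$\langle C^n_i:n<\omega\rangle$, and (\ref{base}) follows by monotonicity and
finite character.

Extend $p_0$ to a complete $L$-type $p$ over $B$ which does not fork over
$B_{i_*}$. Let
\[
S=I_{<i_*}\cup\bigcup_{i\geq i_*}
\{u\in I_i:G_u\text{ does not fix }B_i\text{ pointwise}\}.
\]
By (\ref{few}) and $|B|\leq\mu_{i_*}$, this is a support of level $i_*$. We
shall verify the hypothesis of Lemma~\ref{extract} for $p_0$ and $S$.

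Let $i\geq i_*$ and $g\in G$. If $q$ is an $L$-type over $D$, say that $(q,D)$
is \emph{based on $(i,g)$} when
\[
gB_i\subseteq D,\qquad g(p\rest B_i)\subseteq q,\qquad
q\text{ does not fork over }gB_i,\qquad D\ind_{gB_i}N_i .
\]
By (\ref{base}), $(p,B)$ is based on $(i,1)$ for every $i\geq i_*$. Also,
\begin{equation}\label{down}
\text{if $i_*\leq i\leq j$ and $(q,D)$ is based on $(j,g)$, it is based on
$(i,g)$.}
\end{equation}
Indeed, $gB_j\ind_{gB_i}N_i$ by (\ref{base}) and the invariance of $N_i$, while
$D\ind_{gB_j}N_i$ by monotonicity. So $D\ind_{gB_i}N_i$ by transitivity.
Similarly, $q$ does not fork over $gB_j$ and contains the complete type
$g(p\rest B_j)$, which does not fork over $gB_i$. So $q$ does not fork
over $gB_i$.

For each $u\in I$ and each pair $q<r$ of rationals, fix an element of $G_u$
sending $(0,1)$ to $(q,r)$, taking the identity for $(q,r)=(0,1)$. For
$\eta\in\Omega$ let $g_\eta$ be the product of the elements chosen for the
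pairs $\eta(u)$. Then $g_\eta\oo=\eta$, so $g_\eta$ extends $\pi_\eta$.
Moreover $g_\eta=g_{\eta^v}\,g_{\eta^{I\setminus v}}$ for every
$v\subseteq I$.

\begin{claim}\label{rechoose}
For every finite $w\subseteq I$ there are automorphisms $\rho_\eta$ of $\C$,
$\eta\in\Omega_w$, with the following properties.
\begin{enumerate}
\item[(a)] $\langle\rho_\eta\rest A:\eta\in\Omega_w\rangle$ is a $w$-array for
$(A,s)$.
\item[(b)] If $w\cap I_{<j}=\emptyset$, then $\rho_\eta$ agrees with $g_\eta$
on $N_j$.
\item[(c)] For $\zeta\in\Omega_{w\cap S}$ let $p_\zeta$ and $D_\zeta$ be the
unions of the $\rho_\eta(p)$ and of the $\rho_\eta(B)$, respectively, over all
$\eta\in\Omega_w$ with $\eta^S=\zeta$. Then $p_\zeta$ is consistent. If
$j\geq i_*$ and $w\cap I_{<j}=\emptyset$, then $(p_\zeta,D_\zeta)$ is based on
$(j,g_\zeta)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on the number of blocks which $w$ meets. For $w=\emptyset$
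take the identity. Otherwise let $i$ be least such that $v=w\cap I_i$ is
nonempty, and put $w'=w\setminus v$. Let $\rho'_\eta$, $p'_\zeta$ and
$D'_\zeta$ be given by the claim for $w'$, and let $D$ be the union of all the
sets $D'_\zeta$.

Enumerate the countable set $\Omega_v$ as $\xi_0,\xi_1,\dots$. We choose in
turn automorphisms $\sigma_{\xi_n}$ of $\C$ such that $\sigma_{\xi_n}$ agrees
with $g_{\xi_n}$ on $N_i$, and the $L_1$-type of $\sigma_{\xi_n}(D)$ over
$N_i\cup\bigcup_{m<n}\sigma_{\xi_m}(D)$ is finitely satisfiable in $N_i$. To do
so, extend $g_{\xi_n}\rest N_i$ to any automorphism $\sigma$. Since $N_i$ is a
model of $T_1$, the $L_1$-type of $\sigma(D)$ over $N_i$ has a coheir over the
larger set. Follow $\sigma$ by an automorphism fixing $N_i$ pointwise and
carrying $\sigma(D)$ to a realization of this coheir. By
Fact~\ref{forking}(1), the sequence $\langle\sigma_{\xi_n}(D)\rangle$ is
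independent over $N_i$. Define
\[
\rho_\eta=\sigma_{\eta^v}\circ\rho'_{\eta^{w'}}\qquad(\eta\in\Omega_w).
\]

On $N_i$ the map $\rho'_{\eta^{w'}}$ agrees with $g_{\eta^{w'}}$, which carries
$N_i$ onto itself. So $\rho_\eta$ agrees with $g_\eta$ on $N_i$. This gives
(b), because $w\cap I_{<j}=\emptyset$ only for $j\leq i$.

For (a), first take $c\in A$ of level at most $i$. Then
$\rho_\eta(c)=\pi_\eta(c)$. This gives (A1) for such $c$, and also (A2) for
$u\in v$. If $c$ has level greater than $i$, then $v\subseteq s(c)$. Hence
indices $\eta,\nu$ which agree on $s(c)$ satisfy $\eta^v=\nu^v$, and (A1)
follows from the induction hypothesis. Likewise $\eta^v=\nu^v$ in any instance
of (A2) with $u\in w'$, and again the induction hypothesis applies. There are
no instances of (A2) with $u\notin w$.

For (c), fix $\zeta\in\Omega_{w\cap S}$. Put $\zeta'=\zeta^{w'}$ and
$X=\{\xi\in\Omega_v:\xi^S=\zeta^v\}$. For $\xi\in X$ let
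$q_\xi=\sigma_\xi(p'_{\zeta'})$ and $E_\xi=\sigma_\xi(D'_{\zeta'})$. Then
\[
p_\zeta=\bigcup_{\xi\in X}q_\xi,\qquad D_\zeta=\bigcup_{\xi\in X}E_\xi .
\]
If $i<i_*$, then $v\subseteq S$ and $X$ has one element. So $p_\zeta$ is
consistent, and the last assertion of (c) is vacuous.

Suppose $i\geq i_*$. By induction $(p'_{\zeta'},D'_{\zeta'})$ is based on
$(i,g_{\zeta'})$. For $\xi\in X$ we have
$g_\xi g_{\zeta'}=g_\zeta\,g_{\xi^{v\setminus S}}$, and the last factor fixes
$B_i$ pointwise by the definition of $S$. Thus $\sigma_\xi\circ g_{\zeta'}$
agrees with $g_\zeta$ on $B_i$. Since $\sigma_\xi(N_i)=N_i$, every
$(q_\xi,E_\xi)$ is based on $(i,g_\zeta)$.

Let $C=g_\zeta B_i$, a model of $T$ contained in $N_i$. The sets $E_\xi$ are
independent over $N_i$, and $E_\xi\ind_C N_i$ for each $\xi\in X$. By
transitivity, the sequence consisting of $N_i$ followed by the $E_\xi$ is
independent over $C$. Therefore $D_\zeta\ind_C N_i$, and the $E_\xi$ are
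independent over $C$. The types $q_\xi$ do not fork over $C$ and all contain
the complete type $g_\zeta(p\rest B_i)$. By Fact~\ref{forking}(2), $p_\zeta$ is
consistent and does not fork over $C$. So $(p_\zeta,D_\zeta)$ is based on
$(i,g_\zeta)$, and (\ref{down}) completes the proof of (c).
\end{proof}

Since $p_0\subseteq p$, clauses (a) and (c) supply the hypothesis of
Lemma~\ref{extract} for $p_0$ and $S$. This proves Lemma~\ref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We need one more kind of extension. Let $(A,s)$ be movable and let $p$ be an
$L_1$-type over $A_0\subseteq A$ with $|A_0|<\kappa$. Some $i<\kappa$ bounds
the levels of the elements of $A_0$, so $S=I_{<i}\cup\bigcup_{c\in A_0}s(c)$ is
a support. In any $I$-array, $\pi_\eta(p)$ depends only on $\eta^S$. By
Lemma~\ref{extract}, $p$ is realized in a movable extension.

Now build a continuous chain $\langle(A_\alpha,s_\alpha):\alpha<\mu^+\rangle$
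of movable sets, starting from Lemma~\ref{basic}(1). At stage $\alpha$, list
all the $L_1$-types over subsets of $A_\alpha$ of size less than $\kappa$, and
all the $L$-types to which Lemma~\ref{step} applies in $(A_\alpha,s_\alpha)$.
Realize them one after another, using Lemma~\ref{basic}(2) at limits. Then pass
to the Skolem hull by Lemma~\ref{basic}(3).

The union $M$ of the chain is a model of $T_1$. Each subset of $M$ of size less
than $\mu$ lies in some $A_\alpha$, so $M$ is $\kappa$-saturated and satisfies
(1). It is movable, so it omits $p^*$ by Lemma~\ref{basic}(4). As $|I|=\mu$,
this gives (2). If $\kappa\geq\kappa(T)$, then (1) applies to every complete
$L$-type over fewer than $\mu$ elements of $M$.
\end{proof}

Stable theories have a $\mu$-saturated model which is not $\mu^+$-saturated for
every $\mu>|T|$ \cite[Theorem 2.4]{KSS}. So the case $T_1=T$ of
Theorem~\ref{main} shows that \cite[Theorem 3.3]{KSS} holds without
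$\square_\mu$ and without $2^\mu=\mu^+$. Clause (1) also covers the
\emph{supershort} theories, the simple theories in which every local type does
not fork over a finite subset of its domain. If such a theory is unstable, then
at every singular $\mu>|T|$ it has local PC-exact saturation in the sense of
\cite{KRS}, again in ZFC.

To finish Theorem~\ref{spectrum} we need the positive direction. This is
essentially in \cite{KRS}. We include a proof to make plain that it needs no
assumption on $\mu$ beyond its cofinality.

\begin{lemma}\label{omega}
Let $T$ be countable, unstable and not supersimple. Then saturation transfers
in $T$ at every uncountable $\mu$ of cofinality $\aleph_0$.
\end{lemma}

\begin{proof}
By instability there are $\chi\in L$ and tuples $c_m,d_n$ such that
$\chi(c_m,d_n)$ holds if and only if $n<m$. As $T$ is not supersimple,
\cite[Proposition 3.5]{CR} (see also \cite[\S 3]{KRS}) provides $L$-formulas
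$\psi_n(x,y_n)$ and tuples $a_\tau$, indexed by the finite sequences $\tau$
from a countably infinite set, such that the formulas
$\psi_{\lg(\tau)}(x,a_\tau)$ are consistent along every branch and pairwise
inconsistent at incomparable nodes. We take that countable set to be
$V_\omega$.

Choose a countable model containing all these tuples, and identify its universe
with $V_\omega$. Expand it by $\in$, by the maps $n\mapsto c_n$,
$n\mapsto d_n$ and $\tau\mapsto a_\tau$, and by the relation $Q(x,\tau)$ which
means $\psi_{\lg(\tau)}(x,a_\tau)$. Let $T_1$ be the theory of the expansion.
Suppose $M\models T_1$ has a $\mu$-saturated reduct. Then $M$ is uncountable
and is in definable bijection with $\omega^M$, so $\omega^M$ has nonstandard
elements.

Let $Y$ be a nonempty set of fewer than $\mu$ nonstandard integers. The
$L$-type $\{\chi(x,d_n):n<\omega\}\cup\{\neg\chi(x,d_t):t\in Y\}$ is finitely
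satisfied by the $c_m$ with $m$ standard, so some $c$ realizes it. The least
$t$ with $\neg\chi(c,d_t)$ is a nonstandard lower bound for $Y$. Applying this
first to countably many sets and then to the set of their bounds, we see that
any $\mu$ nonstandard integers have a nonstandard lower bound.

Let $p$ be a complete $L$-type in one variable over $A\subseteq M$, where
$|A|=\mu$. Write $A$ as an increasing union of sets $A_n$, $n<\omega$, of size
less than $\mu$, and let $m_n\in M$ realize $p\rest A_n$. The set
$\{Q(x,\langle m_0,\dots,m_n\rangle):n<\omega\}$ is equivalent to a consistent
$L$-type over a countable set, so some $e$ realizes it. According to $T_1$, the
sequences $\tau$ with $Q(e,\tau)$ are pairwise comparable. Their union is
therefore a definable function $f$ with $f(n)=m_n$ for all standard $n$.

If $\delta\in p$ is over $A_k$, then by overspill there is a nonstandard
$t_\delta$ such that $f(t)$ is defined and satisfies $\delta$ whenever
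$k\leq t\leq t_\delta$. Choose a nonstandard $t$ with $t\leq t_\delta$ for all
$\delta\in p$. Then $f(t)$ realizes $p$.
\end{proof}

This completes the proof of Theorem~\ref{spectrum}. Lemma~\ref{omega} does not
assume simplicity, so in countable cofinality we obtain a characterization
among all countable theories. It was proved in \cite{KRS} for cardinals
satisfying additional set-theoretic hypotheses.

\begin{theorem}\label{super}
The following are equivalent for any countable complete $T$.
\begin{enumerate}
\item $T$ is supersimple.
\item Saturation transfers in $T$ at no $\mu>2^{\aleph_0}$ of cofinality
$\aleph_0$.
\item Saturation fails to transfer in $T$ at some $\mu>2^{\aleph_0}$ of
cofinality $\aleph_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\mu>2^{\aleph_0}$ of cofinality $\aleph_0$. We show that transfer fails at
$\mu$ exactly when $T$ is supersimple. For unstable $T$ this is
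Theorem~\ref{main} together with Lemma~\ref{omega}. Since
$\mu^{\aleph_0}>\mu$, a stable $T$ is stable in $\mu$ exactly when it is
superstable \cite[III.5.15]{Sh}, that is, supersimple. Now apply
Fact~\ref{stable}.
\end{proof}

We return to the parameter studied in \cite{BGS}, the saturation of the
expansion. The next theorem shows that the amount of it provided by
Theorem~\ref{main} is the best possible, at every singular cardinal.

\begin{theorem}\label{rg}
Let $T$ be the theory of the random graph, let $\mu$ be singular and let
$\theta$ be infinite. The following are equivalent.
\begin{enumerate}
\item $\theta>\cf(\mu)$.
\item Saturation $\theta$-transfers at $\mu$ in $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $T$ is supersimple and unstable, (2) implies (1) by Theorem~\ref{main}.

For the converse, put $\kappa=\cf(\mu)$. The relation $R(x,y)$ given by
$x\in y\vee y\in x$ makes $V_\omega$ a random graph. Let $T_1$ be the theory of
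$(V_\omega,\in,R)$. Suppose $M\models T_1$ is $\kappa^+$-saturated and has a
$\mu$-saturated reduct. We identify each $d\in M$ with the set of its members
in the sense of $M$.

If $Y,Z\subseteq M$ are disjoint and of size less than $\mu$, then some
$d\in M$ contains $Y$ and is disjoint from $Z$. For there is a vertex $c$
adjacent to $\{a\}$ for all $a\in Y$ and to $\{a\}$ for no $a\in Z$, and we can
take
\[
d=\{a:R(c,\{a\})\}=\{a:\{a\}\in c\}\cup\{c\}.
\]
The same conclusion holds if $|Y|\leq\kappa$ and $|Z|\leq\mu$. Split $Z$ into
$\kappa$ sets of size less than $\mu$, separate $Y$ from the $i$th of them by
$d_i$, and use $\kappa^+$-saturation to find $d$ with
$Y\subseteq d\subseteq\bigcap_{i<\kappa}d_i$.

Fix $X\subseteq M$ of size $\mu$, and write it as an increasing union of sets
$X_i$, $i<\kappa$, of smaller size. Each $X_i$ is contained in an element of
$M$. So by $\kappa^+$-saturation $X\subseteq d^*$ for some $d^*\in M$. Hence
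$\mathcal B=\{d\cap X:d\in M\}$ is an algebra of subsets of $X$. We show that
it is closed under unions of size $\kappa$.

First let $d_i\in M$, for $i<\delta\leq\kappa$, be pairwise disjoint. We find
$U\in M$ which contains every $d_i$ and satisfies
$U\cap X=\bigcup_{i<\delta}d_i\cap X$. By $\kappa^+$-saturation there is
$P\in M$ whose members are pairwise disjoint and include every $d_i$. Let $Z$
be the set of members of $P$ which meet $X$ and are not among the $d_i$. By
disjointness $|Z|\leq\mu$. So some $P'\in M$ has every $d_i$ as a member and no
member in $Z$. Then $U=\bigcup(P\cap P')$ is as required.

Now let $d_i\in M$, $i<\kappa$, be arbitrary. Recursively put
$d'_i=d_i\setminus U_i$, where $U_i$ is obtained as above from the pairwise
disjoint sets $d'_j$, $j<i$. The $d'_i$ are pairwise disjoint and cover the
same part of $X$ as the $d_i$. So $\bigcup_{i<\kappa}d_i\cap X\in\mathcal B$.

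Given any $Y\subseteq X$, choose $d_i\in M$ with $d_i\cap X_i=Y\cap X_i$. Then
\[
Y=\bigcup_{i<\kappa}\ \bigcap_{i\leq j<\kappa}(d_j\cap X)\in\mathcal B,
\]
say $Y=d\cap X$. The extension property of the random graph, stated for all
finite sets at once, is a sentence of $T_1$. It gives $c\notin d^*$ such that,
for $a\in d^*$, $R(c,a)$ holds if and only if $a\in d$. By quantifier
elimination every $1$-type of $T$ over $X$ is realized in $M$.
\end{proof}

Several ingredients of Theorem~\ref{main} come from \cite{KSS}: the choice of
the omitted type, its division into blocks of increasing size, the closure
argument for (\ref{base}), and the use of the independence theorem to combine
different levels. What replaces the square sequence and the cardinal arithmetic
is the notion of a movable set, together with the change of array in
Claim~\ref{rechoose}.

This notion cannot serve for theories with TP$_2$. Suppose a movable model $M$
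has a $\mu$-saturated reduct, and let $M_i$ be the hull of its elements of
level at most $i$. Each $M_i$ is a proper submodel, since by
Lemma~\ref{basic}(4) it omits the part of $p^*$ indexed by $I_i$. If $T$ has
TP$_2$, one can choose an expansion in which a witnessing array
$\psi(x,a_{m,n})$, with pairwise inconsistent rows, is definably indexed by all
pairs $(m,n)$ of elements. Take distinct $m_i\in M_0$ and any
$n_i\in M\setminus M_i$, for $i<\kappa$. A realization of
$\{\psi(x,a_{m_i,n_i}):i<\kappa\}$ defines each $n_i$ from $m_i$, so it lies in
no $M_i$. This is a contradiction.

To summarize, for countable simple unstable theories the singular cardinals now
fall into a fixed pattern. A supersimple theory transfers saturation at none of
them, and any other transfers it at exactly those of countable cofinality. Two
cases are left open: theories which are neither simple nor SOP$_2$, when
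$\cf(\mu)>\aleph_0$, and uncountable simple theories, when
$\aleph_0<\cf(\mu)<\kappa(T)$.

\end{document}
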